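\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ta}{\mathbb{T}_{\alpha}}
\newcommand{\Tb}{\mathbb{T}_{\beta}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}

\numberwithin{equation}{section}

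\begin{document}
\allsectionsfont{\mdseries\itshape}
\sectionfont{\centering\mdseries\itshape}

\title{The anti-diagonal filtration: theta divisors and degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seidel and Smith constructed a spectral sequence from fixed-point symplectic Khovanov cohomology to the Heegaard Floer homology of the branched double cover, and suggested that it always collapses. We prove that it collapses for every three-bridge knot, over every field. The reason is that the Heegaard Floer homology of a 3-manifold of Heegaard genus two is the Floer homology of two tori in an abelian surface, relative to the theta divisor. This description gives these groups a second grading. For knots of arbitrary bridge number, we show that the first differential vanishes away from characteristic two. We also show that Tweedy's invariant $r$ is unbounded on slice knots, which disproves his conjecture that it is a concordance homomorphism.
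\end{abstract}

\section{INTRODUCTION}\label{sec:intro}

Let $K$ be a knot in $S^3$, with branched double cover $\Sigma(K)$. A bridge presentation of $K$ determines a Heegaard diagram $\h$ for $\Sigma(K)$ on a hyperelliptic curve. The symmetric product of this curve contains a divisor $\nabla$, the \emph{anti-diagonal}, which misses both Heegaard tori. Building on work of Manolescu \cite{Ma}, Seidel and Smith \cite{SS} used intersections with $\nabla$ to construct a spectral sequence from their group $Kh_{symp,inv}(K)$ to $\HF(\Sigma(K)\#(S^2\times S^1))$.

Tweedy \cite{Tw1,Tw2} proved that the pages of this spectral sequence are knot invariants, and showed that they are determined by a reduced theory. In the reduced theory each generator of $\CF(\h)$ has a grading $R$ as well as its absolute Maslov grading $\gr$, and
$$\rho=R-\gr$$
is a filtration. (These functions are underlined in \cite{Tw2}. We'll only use the reduced versions.) The page $E^1$ counts the holomorphic strips which miss $\nabla$.

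Following a suggestion in \cite{SS}, Tweedy conjectured that the spectral sequence always collapses at $E^1$; this is the first of the two conditions in \cite[Conjecture 1.0.15]{Tw2}. Collapse makes $R$ into a grading on $\HF(\Sigma(K))$. Extra gradings of this kind were also conjectured by Greene \cite{Gr} and Baldwin \cite{Ba}. Tweedy established collapse for two-bridge knots, where the diagram has genus one and the differential is zero. We settle the first case in which the anti-diagonal is present.

\begin{thm}\label{thm:split}
Let $K$ be a knot of bridge number at most three, and let $\h$ be the genus two Heegaard diagram covering a reducible fork diagram for $K$. Then the $\rho$-filtered complex $\CF(\h;\Z)$ is filtered chain homotopy equivalent to its associated graded complex.
\end{thm}

Together with the invariance and K\"unneth theorems of \cite{Tw2}, this gives the following.

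\begin{cor}\label{cor:collapse}
Let $K$ be a connected sum of knots of bridge number at most three, and let $\F$ be a field. Then the reduced and unreduced spectral sequences of $K$ over $\F$ collapse at $E^1$. In particular $\HF(\Sigma(K);\F)$ admits a bigrading $(\gr,R)$, whose isomorphism type is an invariant of $K$.
\end{cor}

No bound on the width of $E^1$ is involved. The theorem comes from a different description of Heegaard Floer homology in genus two. Let $A$ be the Jacobian of the Heegaard surface, and let $\Theta\subset A$ be the theta divisor determined by the basepoint. The Abel--Jacobi map takes the Heegaard tori to Lagrangian tori $L_\alpha,L_\beta\subset A\setminus\Theta$. Let $CF(A,\Theta)$ be their Floer complex over $\Z[U]$, in which a strip $u$ has weight $U^{\Theta\cdot u}$. Since the canonical bundle of $A$ is trivial, this complex has a Maslov grading in which $U$ has degree zero. That grading is $R$.

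\begin{thm}\label{thm:jac}
Let $\h$ be as in Theorem \ref{thm:split}. There is a chain homotopy equivalence
$$CF^-(\h)\simeq CF(A,\Theta)$$
over $\Z[U]$, preserving $\gr$ and the $\Spinc$ decomposition. Hence $HF^-(\Sigma(K))$ is a direct sum of $\Z[U]$-modules indexed by $R$, and $\HF(\Sigma(K))$ is the Floer homology of $L_\alpha$ and $L_\beta$ in $A\setminus\Theta$.
\end{thm}

Section \ref{sec:links} gives the version for links, which covers every closed oriented 3-manifold of Heegaard genus at most two.

Here is the idea of the proof. In genus two the symmetric product is the blow-up of $A$ at a point of $\Theta$, and $\nabla$ is the exceptional curve. After passing to a finite cover of $A$ we have blown up many points, all lying on one connected curve. These points can be moved along the curve independently, without changing the filtered homotopy type. The strips in any one $\Spinc$ structure occupy a bounded region. So in a large cover we can move all of the points out of their reach.

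In higher genus the theta divisor is singular, and this argument breaks down. We don't prove collapse for bridge number four or more. What remains of the method is the following statement about all knots.

\begin{thm}\label{thm:first}
For every knot $K$ and every reducible fork diagram for $K$, the first differential of the reduced spectral sequence over $\Z$ is annihilated by $2$. Over a field of characteristic different from $2$ it vanishes.
\end{thm}

The first differential is the one induced by strips meeting $\nabla$ once. All later ones lower $R$ by at least five. So over such a field, the spectral sequence collapses whenever the values of $R$ on each $\Spinc$ summand of $E^1$ differ by at most four.

The other conjecture of \cite{Tw2} concerns a number $r(K)$ extracted from the filtration $\rho$; we recall its definition in Section \ref{sec:r}. It is additive under connected sum and changes sign under mirroring. Conjecture 1.0.12 of \cite{Tw2} asserts that it descends to the smooth concordance group. This is false.

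\begin{thm}\label{thm:conc}
There are smoothly slice knots $K_m$ and a constant $C$ such that $r(K_m)\geq 8m^2-Cm$ for all $m\geq1$.
\end{thm}

Several of our ingredients are borrowed. Ozsv\'ath and Szab\'o used the Abel--Jacobi map to control holomorphic spheres in \cite{OS1}, and we rely on Perutz's K\"ahler forms \cite{Per}. Floer theory relative to a divisor follows Seidel \cite{Se1}. Blow-ups with centers inside a divisor play a central role in work of Abouzaid, Auroux and Katzarkov \cite{AAK}. Moving the centers is analogous to the fact that a bulk deformation depends only on the homology class of its cycle \cite{FOOO}. The estimate behind Theorem \ref{thm:conc} uses the angle functions of Gambaudo and Ghys \cite{GG}. For the equivariant side of the Seidel--Smith construction, which we won't need, see Hendricks, Lipshitz and Sarkar \cite{HLS}.

\begin{rmk}
Moduli spaces are oriented using spin structures on the tori, as in \cite{Se2}. For a knot, two generators are joined by at most one class of disks avoiding the basepoint, so all coherent orientation systems give isomorphic filtered complexes $\CF$. We give a generator of $CF^-$ the same grading that it has in $\CF$. In Theorem \ref{thm:conc} the coefficients are $\Z/2\Z$.
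\end{rmk}

\section{HEEGAARD FLOER THEORY AND THE ANTI-DIAGONAL}\label{sec:HF}

We recall what we need from \cite[Section 3]{Tw2}. Suppose that a link is the plat closure of $b\in B_{2n}$, and put $g=n-1$. The \emph{fork diagram} of $b$ has punctures $\mu_1,\dots,\mu_{2n}\in\C$, straight arcs $\alpha_i$ from $\mu_{2i-1}$ to $\mu_{2i}$, and their images $\beta_i$ under a diffeomorphism representing $b$. It is \emph{reducible} if $\mu_{2n}$ is an endpoint of $\beta_n$ and can be joined to infinity in the complement of the $\alpha_i$ and $\beta_i$ with $i\leq g$.

Braids in $B_{2n-1}\subset B_{2n}$ give reducible diagrams, and every $n$-bridge link is the plat closure of such a braid. Indeed, choose a point where the link meets the bridge sphere, and discard the shadows of the two bridges which end there. The remaining shadows determine the two trivial tangles. They lie in a disk with $2n-1$ punctures, where they differ by a braid.

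Fix a reducible fork diagram with $g\geq2$. Let $\Sigma$ be the compact curve of genus $g$ given by $y^2=\prod_i(x-\mu_i)$, and let $\tau$ be its hyperelliptic involution. For $i\leq g$ the arcs $\alpha_i$ and $\beta_i$ lift to circles, each of which is preserved and reversed by $\tau$. These circles form the admissible Heegaard diagram $\h$, with tori $\Ta,\Tb\subset\Sym^g(\Sigma)$. By reducibility, the point $z$ over $\mu_{2n}$ lies in the same region as the two points over infinity. We'll take $z$ as the basepoint, so that $\tau z=z$. The divisors
$$V_z=z+\Sym^{g-1}(\Sigma)\quad\text{and}\quad \nabla=\{p+\tau p+D \mid p\in\Sigma,\ D\in\Sym^{g-2}(\Sigma)\}$$
miss both tori.

Fix a $\tau$-invariant open neighborhood $\mathcal V$ of the union of $V_z$, $\nabla$ and the diagonal, whose closure misses the tori. Give $\Sigma$ a $\tau$-invariant area form of total area one. By \cite{Per} there is a K\"ahler form $\omega$ on $\Sym^g(\Sigma)$, in the class dual to $V_z$, which agrees with the product form outside $\mathcal V$. After averaging, it is $\tau$-invariant. We use generic paths $J$ of $\omega$-tame almost complex structures which equal the integrable structure on $\mathcal V$. These are nearly symmetric in the sense of \cite{OS1}.

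Up to an overall shift, $R$ is the Maslov grading defined by the holomorphic form
$$\Omega=\prod_{i<j}(x_i-x_j)\bigwedge_{k=1}^g\frac{dx_k}{y_k};$$
see \cite[Proposition 3.6.1]{Tw2}. The divisor of $\Omega$ is $\nabla$ (compare Lemma \ref{lem:AJ}). So for $\phi\in\pi_2(\bx,\by)$,
\begin{equation}\label{eq:R}
R(\bx)-R(\by)=\mu(\phi)+2\,\nabla\cdot\phi.
\end{equation}
For a knot we also have $\gr(\bx)-\gr(\by)=\mu(\phi)-2n_z(\phi)$, and therefore
\begin{equation}\label{eq:rho}
\rho(\bx)-\rho(\by)=2\,(V_z+\nabla)\cdot\phi.
\end{equation}

It is convenient to record the filtration with a variable $t$ of $R$-degree $2$ and $\gr$-degree $0$. Let $\CF_t(\h)$ be the free $\Z[t]$-module on $\Ta\cap\Tb$, with differential
$$\partial=\partial_0+t\partial_1+t^2\partial_2+\cdots,$$
where $\partial_k$ counts strips of index one with $n_z=0$ and $\nabla\cdot\phi=k$. Setting $t=1$ gives $\CF(\h)$. Setting $t=0$ gives the associated graded complex, whose homology is $E^1$. The first differential is induced by $\partial_1$. When $g=2$ we also count strips with $n_z>0$, with weight $U^{n_z}t^{\nabla\cdot\phi}$, and call the result $CF^-_t(\h)$.

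\section{FLOER THEORY IN THE JACOBIAN}\label{sec:jac}

\subsection{The Abel--Jacobi map}

Let $A=\mathrm{Pic}^g(\Sigma)$, a complex torus $\C^g/\Lambda$ with $\Lambda=H_1(\Sigma;\Z)$. Let $\pi:\Sym^g(\Sigma)\to A$ be the Abel--Jacobi map, and put
$$\Theta=\pi(V_z),\qquad Z=\pi(\nabla).$$
The following facts are classical; see \cite{ACGH} for the background.

\begin{lem}\label{lem:AJ}
\begin{enumerate}[(i)]
\item The map $\pi$ identifies the complement of $\nabla$ with $A\setminus Z$, and $Z\subset\Theta$.
\item Away from the singular locus of $\Theta$, the variety $Z$ is smooth of codimension two and $\pi$ is the blow-up along $Z$. Moreover $\pi^*\Theta=V_z+\nabla$.
\item The form $\Omega$ is the pullback of a translation-invariant holomorphic volume form on $A$.
\end{enumerate}
If $g=2$, then $\Theta\cong\Sigma$ is smooth, $Z$ is one point, and $\pi_1(\Theta)\to\pi_1(A)$ is onto.
\end{lem}

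\begin{proof}
On a hyperelliptic curve, an effective divisor of degree $g$ moves in a pencil exactly when it contains some $p+\tau p$. In that case it is equivalent to a divisor containing $z$. This gives (i), and shows that $\pi^{-1}(\Theta)=V_z\cup\nabla$.

A line bundle $\ell\in\Theta$ is a smooth point exactly when $h^0(\ell(-z))=1$. If such an $\ell$ lies in $Z$, then $h^0(\ell)=2$ and $h^1(\ell)=1$. Near $\ell$, the symmetric product is therefore cut out of $A\times\mathbb P^1$ by one equation $a_1m_1+a_2m_2=0$, where $[a_1:a_2]\in\mathbb P^1$ and the $m_i$ are functions on $A$. The differentials $dm_1,dm_2$ span the image of the multiplication map
$$H^0(\ell)\otimes H^0(K_\Sigma\otimes\ell^{-1})\to H^0(K_\Sigma).$$
This map is injective because the second factor is one-dimensional. Hence $\pi$ is the blow-up along the smooth locus $Z=\{m_1=m_2=0\}$. Since $\Theta$ is smooth there and contains $Z$, its pullback contains $\nabla$ with multiplicity one. This proves (ii).

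A basis of invariant one-forms on $A$ pulls back to the forms $\sum_k x_k^{j-1}dx_k/y_k$, for $1\leq j\leq g$. Their wedge product is $\pm\Omega$ by the Vandermonde formula. Finally, for $g=2$ the curve $\Theta$ is an Abel--Jacobi image of $\Sigma$, and $Z$ is the canonical bundle.
\end{proof}

Thus $L_\alpha=\pi(\Ta)$ and $L_\beta=\pi(\Tb)$ are embedded tori in $A\setminus\Theta$. Their fundamental groups inject onto the sublattices $\Lambda_\alpha,\Lambda_\beta\subset\Lambda$ spanned by the attaching circles. In particular
\begin{equation}\label{eq:asph}
\pi_2(A)=\pi_2(A,L_\alpha)=\pi_2(A,L_\beta)=0.
\end{equation}
By (iii), every strip in $A$ from $\bx$ to $\by$ has Maslov index $R(\bx)-R(\by)$.

\subsection{A K\"ahler form on the Jacobian}

A path $J$ as in Section \ref{sec:HF} descends to $A$, where it is integrable near $\Theta$. We need a symplectic form which tames it.

\begin{lem}\label{lem:form}
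There is a K\"ahler form $\omega_A$ on $A$ whose pullback agrees with $\omega$ outside $\mathcal V$. There is also a function $a:L_\alpha\cap L_\beta\to\mathbb R$ such that every strip $u$ from $\bx$ to $\by$ satisfies
\begin{equation}\label{eq:area}
\omega_A(u)=a(\bx)-a(\by)+\Theta\cdot u.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega_0$ be the translation-invariant K\"ahler form dual to $\Theta$. By Lemma \ref{lem:AJ}, the form $\pi^*\omega_0-\omega$ is dual to $\nabla$. So it is the curvature form of a Hermitian metric on $\mathcal O(\nabla)$. Let $\varphi$ be the logarithm of the squared norm of the canonical section. Then $\varphi\to-\infty$ along $\nabla$, and with the usual normalization of $d^c$,
$$\omega=\pi^*\omega_0+dd^c\varphi\quad\text{away from }\nabla.$$
We regard $\varphi$ as a function on $A\setminus Z$. Choose $c$ so large that $\varphi>-c$ outside $\mathcal V$. Choose a smooth convex function $\chi$ which is constant near $-\infty$ and is the identity on $[-c,\infty)$. Then $0\leq\chi'\leq1$, and
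$$\omega_A:=\omega_0+dd^c(\chi\circ\varphi)=(1-\chi')\,\omega_0+\chi'\,\omega+\chi''\,d\varphi\wedge d^c\varphi$$
is positive. It equals $\omega_0$ near $Z$ and $\omega$ outside $\mathcal V$, and it is $\tau$-invariant.

Now give $\mathcal O(\Theta)$ a metric with curvature $\omega_A$, let $\sigma$ be its canonical section, and put $\lambda=-d^c\log\|\sigma\|^2$. This is a $\tau$-invariant primitive of $\omega_A$ on $A\setminus\Theta$. The Poincar\'e--Lelong formula gives $\omega_A(u)=\int_{\partial u}\lambda+\Theta\cdot u$. The involution $\tau$ preserves each torus and acts by $-1$ on its first cohomology. So the restriction of $\lambda$ to each torus is exact, and Equation \ref{eq:area} follows.
\end{proof}

\subsection{Covers}\label{sec:covers}

Two generators have the same $\Spinc$ structure exactly when their difference class in $\Lambda/(\Lambda_\alpha+\Lambda_\beta)$ vanishes. Equivalently, as constant paths they lie in the same component of the space of paths in $A$ from $L_\alpha$ to $L_\beta$. Fix a $\Spinc$ structure $\s$, and let $\mathcal P$ be the corresponding component.

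Put $\Lambda_0=\Lambda_\alpha\cap\Lambda_\beta$ and $\widehat A=\C^g/\Lambda_0$. For a knot, $\Lambda_0=0$. A loop in $\mathcal P$ sweeps out a cylinder whose core represents an element of $\Lambda_0$. So the evaluation map $\mathcal P\times[0,1]\to A$ lifts to $\widehat A$. Fix one such lift. It specifies a lift of every strip in the class $\s$.

If $\Lambda'\subset\Lambda$ has finite index and contains $\Lambda_0$, we also get lifts to $A'=\C^g/\Lambda'$. The lifted paths join two Lagrangian tori $L'_\alpha,L'_\beta\subset A'$. They form an entire component $\mathcal P'$ of the path space for these tori, because a connected covering with a section is trivial. Thus the generators and strips in $\mathcal P'$ correspond bijectively to those in $\mathcal P$. We'll only consider generators in $\mathcal P'$. Write $\Theta'\subset A'$ for the preimage of $\Theta$. We keep the names $\omega_A$, $a$, $R$ and $J$ for the lifted data.

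\subsection{Blowing up points of the theta curve}\label{sec:blow}

From here through Section \ref{sec:proofs} we assume that $g=2$. Then $\Theta'$ is a smooth curve, and it is connected by Lemma \ref{lem:AJ}. Fix $N\geq1$, and put $\mathcal R=\Z[U]/(U^N)$.

Let $S\subset\Theta'$ be a finite set, possibly empty. Let $q:B_S\to A'$ be the blow-up at $S$. Write $E$ for the union of the exceptional curves and $D$ for the proper transform of $\Theta'$, so that $q^*\Theta'=D+E$. The tori $L'_\alpha,L'_\beta$ lie in the complement of $D\cup E$.

For small $\epsilon>0$, the usual construction gives a K\"ahler form $\omega_S$ on $B_S$ in which each exceptional curve has area $\epsilon$. It agrees with $q^*\omega_A$ outside the preimages of small balls around the points of $S$. For a closed surface $u$, or one with boundary on the tori,
\begin{equation}\label{eq:blowarea}
\omega_S(u)=\omega_A(q\circ u)-\epsilon\,E\cdot u.
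\end{equation}
The pullback of the volume form on $A'$ has a simple zero along $E$. So a strip $u$ in $B_S$ from $\bx$ to $\by$ has
\begin{equation}\label{eq:index}
\mu(u)=R(\bx)-R(\by)-2\,E\cdot u.
\end{equation}

\begin{df}
An almost complex structure on $B_S$ is \emph{allowed} if it is $\omega_S$-tame, preserves $TD$, and equals the integrable structure near $E$. A path of almost complex structures is \emph{standard} if it is lifted from a path of $\omega_A$-tame structures on $A'$ which equal the integrable one near $\Theta'$.
\end{df}

Any two standard paths are allowed for a common choice of $\omega_S$. The space of allowed structures is contractible. Indeed, if $I$ is the integrable structure, then $J\mapsto(J+I)^{-1}(J-I)$ identifies the tame structures with a convex set, on which the other two conditions are linear.

For a generic allowed path $J$, let $C(S,J)$ be the free $\mathcal R[t]$-module on the generators in $\mathcal P'$. Its differential counts the $J$-holomorphic strips $u$ of index one in $B_S$, with weight
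$$U^{D\cdot u}\,t^{E\cdot u}.$$
By Equation \ref{eq:index}, it has $R$-degree $-1$.

\begin{lem}\label{lem:inv}
The module $C(S,J)$ is a chain complex. Up to $R$-graded chain homotopy equivalence over $\mathcal R[t]$, it is independent of the generic allowed path $J$. For a knot, the equivalences and homotopies are also homogeneous for $\gr$.
\end{lem}

\begin{proof}
We use Floer's continuation maps and homotopies \cite{Fl,Se2}, defined with domain-dependent allowed structures and counted with the same weights as the differential. The weights are additive under gluing. There are four things to check.

\emph{Transversality.} A strip converges to generators, and near these the almost complex structure is unconstrained. Perturbing there makes all non-constant strips regular \cite{FHS}. In particular, a standard path can be made regular by a small perturbation through standard paths.

\emph{Positivity.} The curves $D$ and $E$ are holomorphic for every allowed structure, and no strip is contained in them. So $D\cdot u\geq0$ and $E\cdot u\geq0$.

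\emph{Energy.} The endpoints and index of $u$ determine $E\cdot u$, by Equation \ref{eq:index}. Only strips with $D\cdot u<N$ are counted. Equations \ref{eq:area} and \ref{eq:blowarea} then bound $\omega_S(u)$.

\emph{Bubbling.} Let $v$ be a non-constant holomorphic sphere, or a non-constant holomorphic disk with boundary on one of the tori. By Equations \ref{eq:asph} and \ref{eq:blowarea},
$$0<\omega_S(v)=-\epsilon\,E\cdot v.$$
By positivity of intersections, $v$ must be contained in $E$. So there are no disk bubbles, and each sphere bubble covers an exceptional curve. Such a sphere has positive Chern number and positive intersection with $D$. If one forms, then the remaining broken strip still has $D\cdot u<N$, and its index has dropped by at least two.

For the differential we need moduli spaces of index at most two. The remaining strip would then be constant, and so could not meet the sphere. For continuation maps we need index at most one, and the remaining strip would have negative index. For homotopies we need index at most zero, and it would have index at most $-2$ in a one-parameter family. Regularity excludes both. So no bubbling occurs.

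This proves the first two claims. For a knot, Equation \ref{eq:rho} says that $\rho(\bx)-\rho(\by)$ is twice the intersection number of $\Theta$ with any strip in $A$ from $\bx$ to $\by$. Combined with Equation \ref{eq:index}, this gives $\gr(\bx)-\gr(\by)=\mu(u)-2D\cdot u$ for every strip in $B_S$. The last claim follows.
\end{proof}

Write $C(S)$ for the resulting homotopy type, computed with any generic standard path. Two cases are already familiar.
\begin{enumerate}[(i)]
\item If $S_0$ is the preimage of the point $Z$, then $B_{S_0}$ is a covering space of $\Sym^2(\Sigma)$. The divisors $D$ and $E$ cover $V_z$ and $\nabla$. Using the lifted path $J$ and Section \ref{sec:covers}, we get
\begin{equation}\label{eq:S0}
C(S_0)\simeq CF^-_t(\h,\s)/U^N.
\end{equation}
\item If $S$ is empty, then $t$ does not appear in the differential. Thus
\begin{equation}\label{eq:empty}
C(\emptyset)\simeq\bigl(CF(A,\Theta;\s)/U^N\bigr)\otimes\Z[t].
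\end{equation}
\end{enumerate}

\subsection{Moving the centers}

\begin{lem}\label{lem:move}
For a fixed cover $A'$, the homotopy type $C(S)$ depends only on the cardinality of $S$.
\end{lem}

\begin{proof}
Since $\Theta'$ is a connected surface, its configuration spaces are connected. So it suffices to show that $C(S)$ is locally constant.

Fix $S$, a standard path $J$, and a form $\omega_S$ which tames it. Around each point of $S$ choose holomorphic coordinates $w=(w_1,w_2)$ in which $\Theta'=\{w_2=0\}$. We take the coordinate balls to be disjoint from each other and from the tori, and so small that $J$ is integrable on them. A nearby configuration $S'$ has one point $(c_i,0)$ in the $i$th ball.

Let $\psi$ be a cutoff function on the ball which equals $1$ near the origin. Define $h:A'\to A'$ to be
$$h(w)=(w_1+c_i\psi(w),\,w_2)$$
on the $i$th ball, and the identity elsewhere. For small $c_i$ this is a diffeomorphism. It preserves $\Theta'$ and is a translation near each point of $S$. So it lifts to a diffeomorphism $\widetilde h:B_S\to B_{S'}$. The lift is holomorphic near $E$, is the identity near the tori, and matches the divisors $D$ and $E$ on the two sides.

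The path $\widetilde h^*J$ agrees with $J$ on a fixed neighborhood of $E$. Elsewhere it tends uniformly to $J$ as the $c_i$ tend to zero. Hence it is $\omega_S$-tame for small $c_i$. It also preserves $TD$, so it is allowed. The same holds for $\widetilde h^*J'$, where $J'$ is a small standard perturbation of $J$ which is regular on $B_{S'}$.

Composition with $\widetilde h$ identifies the moduli spaces, with their weights and orientations. So $C(S',J')=C(S,\widetilde h^*J')$, and Lemma \ref{lem:inv} finishes the proof.
\end{proof}

\begin{prop}\label{prop:main}
Let $\h$ be the genus two diagram covering a reducible fork diagram for a link. For every $\s$ and $N$, there is an $R$-graded chain homotopy equivalence over $\mathcal R[t]$
$$CF^-_t(\h,\s)/U^N\ \simeq\ \bigl(CF(A,\Theta;\s)/U^N\bigr)\otimes\Z[t].$$
For a knot, the equivalence and its homotopies are also homogeneous for $\gr$.
\end{prop}

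\begin{proof}
Put
$$a_0=\max_{\bx,\by}\bigl(a(\bx)-a(\by)\bigr)+\tfrac12\max_{\bx,\by}\bigl(R(\bx)-R(\by)\bigr)+N.$$
Consider a strip $u$ of index one with $D\cdot u<N$, in any of the blow-ups $B_S$ of any of the covers $A'$. By Equations \ref{eq:area} and \ref{eq:index}, its projection to $A'$ has area at most $a_0$. This bound depends on neither $A'$ nor $S$.

Fix the path $J$ on $A$. By Equation \ref{eq:asph} there is no bubbling in $A$. So the space of all $J$-holomorphic strips in the class $\s$ with area at most $a_0$, of any index, is compact up to breaking. Their lifts therefore lie in a compact set $\mathcal K\subset\widehat A$.

Take $\Lambda'=\Lambda_0+M\Lambda$. Since $\Lambda_0$ has rank at most two, the preimage $S_0\subset\Theta'$ of $Z$ has at least $M^2$ points. On the other hand, $\mathcal K$ contains only finitely many points over $Z$, and their number does not depend on $M$. So for large $M$, the image $\mathcal K'$ of $\mathcal K$ in $A'$ does not contain $S_0$. Then $\Theta'\setminus\mathcal K'$ is a non-empty open subset of $\Theta'$. Choose a set $S_1\subset\Theta'\setminus\mathcal K'$ with the same cardinality as $S_0$.

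Every $J$-holomorphic strip in $\mathcal P'$ of area at most $a_0$ misses $S_1$. By Gromov compactness in $A'$, this remains true for all standard paths $J'$ close to $J$. Choose such a $J'$ which is regular on both $A'$ and $B_{S_1}$. Then the strips counted in $C(S_1,J')$ miss $E$, and the strips counted in $C(\emptyset,J')$ miss $S_1$. The blow-down map identifies these two sets of strips, with their indices, signs and weights. Hence
$$C(S_0)\simeq C(S_1,J')=C(\emptyset,J'),$$
where the first equivalence is Lemma \ref{lem:move}. Now apply Equations \ref{eq:S0} and \ref{eq:empty}.
\end{proof}

\subsection{Splitting the filtration}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Take $N=1$ in Proposition \ref{prop:main}, and write $C_0=CF(A,\Theta)/U$. We obtain a bigraded equivalence $\CF_t(\h)\simeq C_0\otimes\Z[t]$. Setting $t=0$ shows that $C_0$ is equivalent to the associated graded complex $(\CF(\h),\partial_0)$. So
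$$\CF_t(\h)\simeq(\CF(\h),\partial_0)\otimes\Z[t].$$
In each chain map and homotopy involved, the coefficient of $t^k$ lowers $\rho$ by $2k\geq0$. Setting $t=1$ therefore gives a filtered chain homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:collapse}]
Over $\F$, the filtered homotopy type of the reduced complex is a knot invariant \cite[Theorem 1.0.3]{Tw2}, and it takes connected sums to tensor products \cite[Theorem 1.0.7]{Tw2}. A tensor product of split filtered complexes is split, so the reduced spectral sequence collapses. Each page of the unreduced spectral sequence is the sum of two copies of the reduced page \cite[Corollary 1.0.6]{Tw2}, so it collapses as well. The bigrading is that of $E^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Set $t=1$ in Proposition \ref{prop:main}. There are finitely many generators, and $U$ has $\gr$-degree $-2$. So the exponent of $U$ in a $\gr$-homogeneous map of degree between $-2$ and $1$ is bounded independently of $N$. Take $N$ larger than this bound. Then the chain maps and homotopies lift uniquely to homogeneous maps over $\Z[U]$, and the identities between them still hold. The other statements follow because the differential of $CF(A,\Theta)$ has $R$-degree $-1$ and $U$ has $R$-degree $0$.
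\end{proof}

\subsection{The first differential in higher genus}

Now let $K$ be a knot, and let $g\geq2$ be arbitrary. Then $\widehat A=\C^g$. Let $\theta$ be a theta function whose zero divisor is the preimage of $\Theta$. Let $\widehat\Theta$ be the smooth part of this divisor, and let $\widehat Z\subset\widehat\Theta$ be the preimage of $Z$. We can no longer push $\widehat Z$ to infinity, but we can do so with its double.

\begin{lem}\label{lem:gauss}
There is a holomorphic function $f$ on $\widehat\Theta$ whose divisor is $2\widehat Z$.
\end{lem}

\begin{proof}
Let $f$ be the derivative of $\theta$ in the direction of the tangent vector at $z$ to the Abel--Jacobi curve. A smooth point of $\Theta$ has the form $z+p_1+\dots+p_{g-1}$, where no two of the $p_i$ are conjugate. This identifies the smooth part of $\Theta$ with an open subset of $\Sym^{g-1}(\Sigma)$. Under the identification, $Z$ is the locus where some $p_i$ equals $z$.

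The conormal line to $\Theta$ at such a point is spanned by the holomorphic differential on $\Sigma$ with divisor $\sum_i(p_i+\tau p_i)$. Up to a nowhere vanishing factor, $f$ is the value of this differential at $z$. In the coordinate $x$ the differential is $\prod_i(x-x(p_i))\,dx/y$, with the evident rescaling when some $x(p_i)$ is near infinity. Its value at $z$ is a unit times $\prod_i(x(z)-x(p_i))$. Since $x$ is ramified at $z$, this vanishes to order two along $Z$. It vanishes nowhere else.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
For $g=1$ the anti-diagonal is empty, so assume $g\geq2$. We'll show that $2\partial_1$ is null-homotopic with respect to $\partial_0$. Fix $\s$, and choose $J$ to be regular in both $\Sym^g(\Sigma)$ and $A$.

Let $\mathcal M(\bx,\by)$ be the space of $J$-holomorphic strips $u$ in $A$ with $\Theta\cdot u=1$, modulo translation. It is an oriented manifold of dimension $R(\bx)-R(\by)-1$. By positivity, such a strip meets $\Theta$ at a single point $p$ of its domain. The intersection is transverse, and $u(p)$ is a smooth point of $\Theta$. Evaluating the lifted strip at $p$ gives a map
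$$\ev:\mathcal M(\bx,\by)\to\widehat\Theta.$$
By Equations \ref{eq:asph} and \ref{eq:area}, the space $\mathcal M(\bx,\by)$ is compact up to breaking. In a broken strip, one component meets $\Theta$ once and the others miss it. So $\ev$ extends continuously to the compactification, with values in $\widehat\Theta$.

By Lemma \ref{lem:AJ}, the strips $\widetilde u$ in $\Sym^g(\Sigma)$ with $n_z=0$ and $\nabla\cdot\widetilde u=1$ are exactly the proper transforms of the $u\in\mathcal M(\bx,\by)$ with $\ev(u)\in\widehat Z$. Near $p$, the derivative of $\pi$ identifies the holomorphic vector fields along $\widetilde u$ with those along $u$ whose value at $p$ lies in $TZ+\C u'(p)$. The quotient
$$T_{u(p)}A\big/\bigl(TZ+\C u'(p)\bigr)$$
is the complex normal line to $Z$ in $\Theta$. Thus the linearized problem at $\widetilde u$ is the linearized problem at $u$ together with the condition that $d\,\ev$ be tangent to $\widehat Z$.

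It follows that $\ev$ is transverse to $\widehat Z$. In particular it misses $\widehat Z$ on the spaces $\mathcal M$ of dimension at most one. Orienting the normal line by its complex structure induces an orientation at $\widetilde u$ from the one at $u$. This is compatible with gluing, so we may use it to define the signs in $\CF$. Then $\partial_1$ counts the points of $\ev^{-1}(\widehat Z)$ in the two-dimensional spaces $\mathcal M$, with their intersection signs.

Choose a small generic $c\in\C^*$. On a compactified two-dimensional space, $f\circ\ev$ is nonzero at the broken strips. So every solution of $f\circ\ev=c$ is close to a point of $\ev^{-1}(\widehat Z)$. By Lemma \ref{lem:gauss}, each such point gives exactly two solutions, both of the same sign as the point itself. Hence the solutions of $f\circ\ev=c$ are counted by $2\partial_1$.

By Sard's theorem we may assume that $f\circ\ev$ is transverse to the ray $[1,\infty)\cdot c$. Let $H$ count the preimages of this ray in the one-dimensional spaces $\mathcal M$. Its preimage in a two-dimensional space is an oriented one-manifold. Since $f\circ\ev$ is bounded, the ends of this manifold are the solutions of $f\circ\ev=c$ and the once-broken strips. Each of the latter has one component counted by $H$ and one counted by $\partial_0$. With the usual sign conventions we get
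$$2\partial_1=\partial_0H-H\partial_0.$$
This identity holds over $\Z$, and therefore over every field. Both statements follow.
\end{proof}

\section{APPLICATIONS AND COMPUTATIONS}

\subsection{An Euler characteristic bound}

The Euler characteristic of $\HF(\Sigma(K),\s)$ is always $\pm1$. The second grading refines it to a polynomial which can be read off from the generators. For $\bx\in\Ta\cap\Tb$, let $\varepsilon(\bx)$ be the sign of the intersection, and put
$$P_{K,\s}(q)=\sum_{\s_z(\bx)=\s}\varepsilon(\bx)\,q^{\rho(\bx)}.$$
Up to sign this is the graded Euler characteristic of $E^1$, so it is a knot invariant. Theorem \ref{thm:split} gives the following.

\begin{cor}\label{cor:euler}
Let $K$ have bridge number at most three, and let $\F$ be a field. Then the dimension of $\HF(\Sigma(K),\s;\F)$ is at least the sum of the absolute values of the coefficients of $P_{K,\s}$. In particular, if $\Sigma(K)$ is an L-space, then every $P_{K,\s}$ is a monomial.\qed
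\end{cor}

\subsection{A linear bound for $R$}

Write $|b|$ for the length of a braid word $b$.

\begin{lem}\label{lem:linear}
For each $n$ there is a constant $C_n$ with the following property. Every word $b$ in the generators of $B_{2n-1}\subset B_{2n}$ has a reducible fork diagram in which all generators satisfy
$$|R(\bx)|\leq C_n(1+|b|).$$
\end{lem}

\begin{proof}
Let $f$ be a diffeomorphism of the disk which is the identity near the boundary, and let $f_s$ be an isotopy from the identity to $f$. For $p\neq p'$, let $\mathrm{Ang}_f(p,p')$ be the total change in the argument of $f_s(p)-f_s(p')$. As in \cite{GG}, this extends continuously to the compact space in which the diagonal is replaced by the set of tangent directions. So it is bounded. It also satisfies
$$\mathrm{Ang}_{f'\circ f}(p,p')=\mathrm{Ang}_f(p,p')+\mathrm{Ang}_{f'}(f(p),f(p')).$$
Fix a diffeomorphism for each braid generator, and let $f$ be the composite corresponding to $b$. Then $|\mathrm{Ang}_f|\leq C|b|$, where $C$ depends only on $n$. Consequently, applying $f$ changes the angle through which one path winds around another by at most $2C|b|$. The same bound holds for the angle through which the tangent vector of a path turns.

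By \cite[Sections 3.4 and 3.6]{Tw2},
$$R=P-Q+T+\tfrac14\bigl(e-w-2(n-1)\bigr),$$
where $e$ is the exponent sum of $b$ and $w$ is the writhe of its plat closure. Both $|e|$ and $|w|$ are at most $|b|$.

The functions $P$, $Q$ and $T$ measure, respectively, the turning of tangent vectors, the winding of paths around the punctures, and the winding of paths around each other. Each is a sum of a number of terms depending only on $n$. Every path involved is made of a bounded number of pieces. Each piece lies in the standard diagram (along a handle, an arc $\alpha_i$, a figure-eight or the boundary circle), or is the image of such a piece under $f$. The angles in the standard diagram are bounded in terms of $n$, and $f$ permutes the punctures. So each term is bounded by a constant times $1+|b|$. Making the intersections transverse and perpendicular changes each angle by a bounded amount.
\end{proof}

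\subsection{The invariant $r$ on slice knots}\label{sec:r}

Let $\s_0$ be the spin structure on $\Sigma(K)$. Let $\mathcal F_c\subset\CF(\h,\s_0)$ be the subcomplex spanned by the generators with $\rho\leq c$, and let $\iota_c$ be the map on homology induced by its inclusion. In \cite[Section 4.2]{Tw2}, Tweedy sets
$$r^{min}=\min\{c\mid\iota_c\neq0\},\qquad r^{max}=\min\{c\mid\iota_c\text{ is an isomorphism}\},$$
and $r(K)=\frac12(r^{min}+r^{max})$. (That section also mentions $R$. The filtration meant is $\rho$, as the formula $r=\sigma/2-d$ given there for two-bridge knots shows.)

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Let $J_m$ be the connected sum of the torus knot $T_{2,2m+1}$ with its mirror image. It is slice, and hence so is its $(2,1)$-cable. The branched double cover of this cable is $+1$ surgery on $J'_m=J_m\#J_m^r$, where $J_m^r$ is the reverse of $J_m$ \cite{AK}. Let $K_m$ be the mirror of the cable, so that
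$$\Sigma(K_m)=-S^3_1(J'_m).$$
This is an integer homology sphere.

The knots $J_m$ have plat presentations with a fixed number of strands and $O(m)$ crossings. Doubling the strands, correcting the framing and stabilizing once gives such presentations for the $K_m$, in which the last strand is unbraided. By Lemma \ref{lem:linear}, the $K_m$ have diagrams in which
\begin{equation}\label{eq:lin}
|R|\leq C'm.
\end{equation}

The knot $J'_m$ is alternating, of signature zero and genus $4m$. By \cite{OS2} and \cite{Pet}, its complex $CFK^\infty$ is the direct sum of the complex of the unknot and a number of squares with sides of length one. A square centered at $s$ has generators in Alexander gradings $s-1,s,s,s+1$, and their Maslov gradings are the same numbers. Since knot Floer homology detects the genus, every square has $|s|\leq4m-1$, and some square has $s=4m-1$.

Now apply the mapping cone formula of \cite{OS3}. The unknot summand contributes one generator to $\HF(S^3_1(J'_m))$, in degree $0$. A square centered at $s$ is acyclic in $\widehat B$ and in $\widehat A_j$ for $j\neq s$. In $\widehat A_s$ its homology has two generators, in Maslov gradings $s$ and $s-1$. In the cone for $+1$ surgery, the grading of $\widehat A_s$ is raised by $s(s-1)$. So the square contributes generators in degrees $s^2$ and $s^2-1$.

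Reversing the orientation, we find that $\HF(\Sigma(K_m))$ is supported in degrees at most $1$, and is nonzero in degree $-(4m-1)^2$.

Each $\mathcal F_c$ is a graded subcomplex. By Equation \ref{eq:lin}, every generator of degree $j$ has $\rho\geq-C'm-j$. If $\iota_c\neq0$, then $\mathcal F_c$ contains a generator of degree at most $1$. If $\iota_c$ is onto, then $\mathcal F_c$ contains a generator of degree $-(4m-1)^2$. Therefore
$$r^{min}\geq-C'm-1\quad\text{and}\quad r^{max}\geq(4m-1)^2-C'm.$$
So $r(K_m)\geq8m^2-(C'+4)m$.
\end{proof}

Since $r$ is additive, it follows that $r$ is unbounded on every concordance class.

\subsection{Some Brieskorn spheres}

The same comparison shows that the grading in Corollary \ref{cor:collapse} is not simply a shift of the Maslov grading. Let $Y_m$ be $-1$ surgery on the right-handed torus knot $T_{2,2m+1}$. It is the Brieskorn sphere $\Sigma(2,2m+1,4m+3)$. So it is the branched double cover of a three-bridge Montesinos knot, which has a plat presentation with a fixed number of strands and $O(m)$ crossings. By Lemma \ref{lem:linear}, we have $R=O(m)$ on $\HF(Y_m)$.

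In the mapping cone for $Y_m$, the homology of $\widehat A_s$ has rank one and lies in Maslov grading $O(m)$. For $|s|<m$, both maps out of $\widehat A_s$ vanish on homology. So its generator survives, in degree $-s^2+O(m)$. The values of $\gr$ on $\HF(Y_m)$ thus span an interval of length at least $m^2-O(m)$.

Hence $\rho$ is not constant on $\HF(Y_m)$ for large $m$. Constancy of $\rho$ on each $\Spinc$ summand is the second condition in Tweedy's definition of $\rho$-degeneracy. So that condition cannot be added to Corollary \ref{cor:collapse}.

\section{LINKS}\label{sec:links}

For a link, $\gr$ and $\rho$ are defined only in torsion $\Spinc$ structures. But $R$ and the complex $\CF_t$ are defined in all of them, and Proposition \ref{prop:main} was proved in that generality. Every genus two Heegaard splitting is the branched double cover of a three-bridge presentation of a link \cite{BH}. Taking $N=1$ gives the following.

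\begin{thm}
Let $Y$ be a closed oriented 3-manifold with a Heegaard splitting of genus two, and let $\h$ cover a reducible fork diagram for the associated link. For every $\s\in\Spinc(Y)$, the group $\HF(Y,\s)$ is isomorphic to the corresponding summand of the Floer homology of $L_\alpha$ and $L_\beta$ in $A\setminus\Theta$. Equivalently, it is the homology of $(\CF(\h,\s),\partial_0)$.\qed
\end{thm}

In particular, $R$ gives a relative $\Z$-grading on $\HF(Y,\s)$ even when $\s$ is not torsion, where the Maslov grading is only cyclic.

\section{FUTURE DIRECTIONS}

\subsection{Four-bridge knots}
For a hyperelliptic curve of genus three, the theta divisor has a single singular point, and $Z$ passes through it. A strip through that point meets $\Theta$ with multiplicity at least two. This is why the singularity plays no part in Theorem \ref{thm:first}. It would be interesting to express the second differential in terms of such strips.

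\subsection{Naturality}
The bigraded isomorphism type in Corollary \ref{cor:collapse} is an invariant. The splitting itself was constructed from paths along which the centers of the blow-up are moved. We don't know how it depends on these paths. We also haven't shown that the $R$-graded module $HF^-$ of Theorem \ref{thm:jac} is independent of the bridge presentation.

\subsection{L-spaces of genus two}
Corollary \ref{cor:euler} is an obstruction to being an L-space which requires no holomorphic curves. One could ask which three-bridge knots have every $P_{K,\s}$ equal to a monomial.

\end{document}
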